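\documentclass[11pt]{article}
\usepackage{amsthm,fullpage}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\om}{\omega}
\newcommand{\nto}{\nrightarrow}

\begin{document}
\title{A Characterization of Weighted Graphs with Generalized Perfect Elimination Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nuida extended perfect elimination orderings to signed graphs and found the obstructions to their existence.
We extend his characterization from the weights $0,\pm1$ to arbitrary real weights, and more generally to weights in any metric space.
For graphs whose edges have any number of colors, we determine all minimal obstructions with more than four vertices.
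We also show that for the weights $0,\pm1,\pm2$ the number of minimal obstructions already grows exponentially.
\end{abstract}

\section{Introduction}
\label{sec:intro}

By the theorems of Dirac \cite{Dir} and of Fulkerson and Gross \cite{FG}, a graph has a perfect elimination ordering exactly when it is {\em chordal}, that is, when it has no induced cycle of length four or more.
Nuida \cite{Nui} proved an analogue for signed graphs.
Give each pair of vertices the weight $+1$, $-1$ or $0$ according as it is a positive edge, a negative edge or a non-edge.
Then his {\em signed elimination orderings} are described by one rule \cite[Section 3.1]{Nui}:
\begin{quote}
if $w$ comes after $u$ and $v$ and is adjacent to at least one of them, then the weight of $uv$ lies between the weights of $wu$ and $wv$.
\end{quote}
His main theorem \cite[Theorem 5.1 and Remark 5.2]{Nui} says that such an ordering exists if and only if the edges of each sign form a chordal graph, every subgraph induced on four vertices has such an ordering, and two families of induced subgraphs, called mountains and hills, do not occur.

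The rule makes sense for all real weights, and for weights in any metric space.
In this paper we characterize, in this generality, the weighted graphs having an ordering that obeys it (Theorem \ref{thm:main}).
The first two of Nuida's conditions stay as they are.
Mountains and hills are replaced by closed chains of {\em ramps}, where a ramp is a path of constant weight with one more vertex that fixes its direction.
No assumption is made on the space of weights.

We then study two cases.
If the two signs are replaced by any number of colors, then the minimal obstructions with more than four vertices are exactly the monochromatic cycles, the mountains, and a three-colored version of the hills (Theorem \ref{thm:colors}).
For two colors this is Nuida's theorem, which our proofs do not use.
For real weights no list of this kind exists: already with the weights $0,\pm1,\pm2$ there are exponentially many minimal obstructions, and chains of arbitrarily many ramps must be excluded (Proposition \ref{prop:real}).

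Let us mention some related work.
Signed elimination orderings were used by Abe, Nuida and Numata \cite{ANN} to describe free multiplicities on the braid arrangement.
That description was extended by DiPasquale \cite{DiP}, and a proof of his conjecture on all free multiplicities is announced in \cite{Free}.
Freeness depends on sums of the multiplicities, so it is a different problem from ours, which depends on betweenness alone.
The work closest to ours, apart from \cite{Nui}, is that of Laurent and Tanigawa \cite{LT}.
They require only that the weight of $uv$ be at least the smaller of the weights of $wu$ and $wv$, and they prove that the obstructions are certain pairs of chordless walks.
For the weights $0,\pm1$ their condition differs from Nuida's.
Our proof borrows two ideas: modules and forced orientations come from Gallai's theory of comparability graphs \cite{Gal}, and the set $X$ in Section \ref{subsec:second} is modeled on the set $W$ in \cite[Section 5.4]{Nui}.

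Section \ref{sec:prelim} fixes terminology and recalls the classical results that we need.
Section \ref{sec:EO} defines elimination orderings of weighted graphs.
Section \ref{sec:lemmas} introduces ramps and shows that large minimal obstructions have only trivial modules.
The characterization is stated and proved in Section \ref{sec:main}, and Section \ref{sec:special} treats colors and real weights.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Graphs}

All graphs are finite and simple, and $G|_W$ denotes the subgraph of $G$ induced on $W$.
We use three classical results.

\begin{thm}
\label{thm:classical}
\begin{enumerate}
\item {\rm (Dirac \cite{Dir}; see also \cite[Lemma 2.3]{Nui})}
If $K$ is a possibly empty clique of a chordal graph and is not the whole vertex set, then some vertex outside $K$ has a clique as its neighborhood.
\item {\rm (Gallai \cite{Gal}; see also \cite{GS})}
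Suppose that the edges of a complete graph with at least two vertices are colored so that no triangle has three colors.
Then the vertices can be partitioned into at least two parts so that all edges between any two given parts have the same color, and at most two colors in total occur between parts.
\item {\rm (Seinsche \cite{Sei})}
If a graph with at least two vertices and its complement are both connected, then the graph has an induced path with four vertices.
\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:walk}
Let $v_1v_2\cdots v_k$ be a walk in a chordal graph such that $v_{i-1}$ and $v_{i+1}$ are distinct and non-adjacent for $1<i<k$.
Then the walk is an induced path.
\end{lem}
\begin{proof}
Otherwise take $v_i$ and $v_j$ equal or adjacent, with $j-i\geq2$ minimal.
Then $j-i\geq3$.
If $v_i=v_j$, then $v_i$ is adjacent to $v_{j-1}$, against the minimality.
Hence $v_i\cdots v_jv_i$ is an induced cycle of length at least four, a contradiction.
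\end{proof}

\subsection{Weighted Graphs}

Throughout, $(\Omega,d)$ is a metric space with a distinguished point $0$.
For $a,b\in\Omega$ put
\[
[a,b]=\{c\in\Omega\mid d(a,c)+d(c,b)=d(a,b)\}.
\]
Clearly $a,b\in[a,b]=[b,a]$ and $[a,a]=\{a\}$.
Moreover:
\begin{description}
\item[(B1)] if $b\in[a,c]$ and $c\in[a,b]$, then $b=c$;
\item[(B2)] if $b\in[a,c]$ and $c\in[a,e]$, then $c\in[b,e]$.
\end{description}
For (B1), add the two defining equations.
For (B2), note that $d(a,e)=d(a,b)+d(b,c)+d(c,e)\geq d(a,b)+d(b,e)\geq d(a,e)$.

A {\em weighted graph} $G=(V,\om)$ consists of a finite set $V$ and a weight $\om(uv)\in\Omega$ for each unordered pair of distinct vertices.
If $\om(uv)\neq0$, then $uv$ is an {\em edge} and $u,v$ are {\em adjacent}.
For $\alpha\neq0$, let $G_\alpha$ be the graph on $V$ formed by the edges of weight $\alpha$.
An {\em $\alpha$-path} is an induced path of $G_\alpha$; it may have chords of other weights in $G$.

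A vertex $r\notin\{u,v\}$ {\em distinguishes} $u$ and $v$ if $\om(ru)\neq\om(rv)$.
A set $M\subset V$ is a {\em module} if no vertex outside $M$ distinguishes two vertices of $M$.
It is {\em nontrivial} if $2\leq|M|<|V|$.

\section{Elimination Orderings of Weighted Graphs}
\label{sec:EO}

\subsection{Definition}

\begin{defn}
Let $u,v,w$ be distinct vertices.
We say that $w$ is {\em blocked} by $\{u,v\}$ if $w$ is adjacent to at least one of $u$ and $v$, and
\[
\om(uv)\notin[\om(wu),\om(wv)].
\]
A vertex blocked by no pair is {\em simplicial}.
An {\em elimination ordering} is a linear ordering of $V$ in which no vertex is blocked by a pair of earlier vertices.
If one exists, then $G$ is {\em eliminable}.
An {\em obstruction} is a non-eliminable weighted graph all of whose proper induced subgraphs are eliminable.
\end{defn}

\begin{exmp}
\label{exmp:spaces}
(1) For $\Omega=\mathbb{R}$ we obtain the rule in the introduction.
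In particular, the weights $0,1$ give perfect elimination orderings and the weights $0,\pm1$ give signed elimination orderings.

(2) Let $\Omega$ consist of $0$ and a set of {\em colors}, each at distance $1$ from $0$ and at distance $2$ from the others.
We then call $G$ an {\em edge-colored graph}.
Here $[0,\sigma]=\{0,\sigma\}$ and $[\sigma,\tau]=\{\sigma,0,\tau\}$ for distinct colors $\sigma,\tau$.
An ordering is an elimination ordering if and only if the following hold whenever $w$ comes after $u$ and $v$ and $\sigma,\tau$ are distinct colors:
if $\om(uw)=\om(vw)=\sigma$ then $\om(uv)=\sigma$, and if $\om(uv)=\sigma$ and $\om(vw)=\tau$ then $\om(uw)=\sigma$.
For two colors these are conditions (E1) and (E2) of \cite[Definition 3.1]{Nui}.
\end{exmp}

\subsection{Fundamental Properties}

Elimination orderings restrict to induced subgraphs, and their last vertices are simplicial.
Conversely, a simplicial vertex can be appended to any elimination ordering of the other vertices.
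Hence $G$ is eliminable if and only if every nonempty induced subgraph has a simplicial vertex.
In particular, an obstruction has no simplicial vertex.

We call a triple of vertices {\em scalene} if its three weights are distinct; one of them may be $0$.
We call $w$ an {\em apex over} $\{u,v\}$, of weight $\alpha$, if $\om(wu)=\om(wv)=\alpha\neq0$ and $\om(uv)\neq\alpha$.

\begin{lem}
\label{lem:triple}
Let $T=\{u,v,w\}$ be a triple of vertices.
\begin{enumerate}
\item If $T$ is scalene, then at most one vertex of $T$ is not blocked by the other two.
We call this vertex, if it exists, the {\em top} of $T$.
\item If $T$ is not scalene, then $w$ is blocked by $\{u,v\}$ if and only if it is an apex over $\{u,v\}$.
\item Suppose that $w$ is adjacent to $u$ or $v$ and is not blocked by $\{u,v\}$.
If $\om(uv)$ differs from both $\om(wu)$ and $\om(wv)$, then $T$ is scalene with top $w$.
\item If $uv$ is an edge and $w$ distinguishes $u$ and $v$, then $T$ is scalene or one of $u,v$ is an apex over the other two vertices of $T$.
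\end{enumerate}
\end{lem}
\begin{proof}
In a scalene triple every vertex has a neighbor.
If neither $u$ nor $v$ is blocked in it, then $\om(vw)\in[\om(uv),\om(uw)]$ and $\om(uw)\in[\om(uv),\om(vw)]$, contradicting (B1).
This proves (1).
Claims (2) and (3) follow from $a\in[a,b]$ and $[a,a]=\{a\}$.
In (4), if $T$ is not scalene, then exactly one of $\om(wu)$ and $\om(wv)$ equals $\om(uv)$.
\end{proof}

\begin{rem}
\label{rem:colortop}
In an edge-colored graph, $w$ is the top of a scalene triple $\{u,v,w\}$ if and only if $\om(uv)=0$.
\end{rem}

\section{Lemmas for the Characterization of Eliminable Graphs}
\label{sec:lemmas}

We first define the configurations that take the place of mountains and hills.

\begin{defn}
\label{defn:ramp}
A sequence $(x;v_1,\dots,v_k)$ with $k\geq2$ is a {\em ramp} if $v_1\cdots v_k$ is an $\alpha$-path for some $\alpha\neq0$, $\{x,v_1,v_2\}$ is a scalene triple, and one of the following holds:
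\begin{description}
\item[(R1)] the top of this triple is $v_2$;
\item[(R2)] the top of this triple is $x$, $k\geq3$, and $x$ is an apex over $\{v_2,v_3\}$.
\end{description}
We allow $x$ to coincide with a vertex $v_i$ with $i\geq4$.
We call $v_k$ the {\em summit}, $x,v_1,\dots,v_{k-1}$ the {\em feet}, and $(v_{k-1},v_k)$ the {\em last step} of the ramp.
A {\em ring} is a cyclic sequence of one or more ramps in which the summit of each ramp is a foot of the next one.
\end{defn}

The ramps of a ring may overlap and may have different weights $\alpha$.
Each of Nuida's mountains and hills is a ring of two ramps that run along one path in opposite directions.

\begin{lem}
\label{lem:ring}
The subgraph induced on the vertices of a ring has no simplicial vertex.
\end{lem}
\begin{proof}
Each foot of a ramp is either a vertex of the scalene triple other than its top, or an apex over two vertices of the ramp.
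Every vertex of a ring is a foot of one of its ramps.
\end{proof}

\begin{lem}
\label{lem:prime}
An obstruction $G$ with at least five vertices has no nontrivial module.
\end{lem}
\begin{proof}
Let $M$ be a nontrivial module.
Fix $m\in M$ and put $H=G|_{(V\setminus M)\cup\{m\}}$.
Both $H$ and $G|_M$ have simplicial vertices.
A vertex $m'\in M$ is never blocked by a pair $\{u,z\}$ with $u\in M$ and $z\notin M$, because $\om(uz)=\om(m'z)$.
So if $m$ were simplicial in $H$, a simplicial vertex of $G|_M$ would be simplicial in $G$.
Hence $m$ is not simplicial in $H$, and $H$ has a simplicial vertex $v\notin M$.

A pair blocking $v$ in $G$ must lie in $M$, since otherwise it gives a pair blocking $v$ in $H$.
Thus $v$ is an apex over a pair $\{m_1,m_2\}\subset M$.
Since $v$ is simplicial in $H$ and $m$ is not, some vertex $r$ of $H$ distinguishes $v$ and $m$.
By Lemma \ref{lem:triple}(4), either $\{r,v,m\}$ is scalene with top $v$, or $m$ is an apex over $\{r,v\}$.
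In both cases $m_1$ and $m_2$ are blocked by $\{r,v\}$.
The vertex $r$ is blocked by $\{v,m_1\}$ in the first case and by $\{m_1,m_2\}$ in the second.
So the proper subset $\{r,v,m_1,m_2\}$ of $V$ has no simplicial vertex, a contradiction.
\end{proof}

\section{A Full Characterization of Eliminable Graphs}
\label{sec:main}

\subsection{The Statement}

\begin{thm}
\label{thm:main}
A graph $G$ with weights in an arbitrary metric space with a distinguished point $0$ is eliminable if and only if it satisfies the following three conditions:
\begin{description}
\item[(C1)] $G_\alpha$ is chordal for every $\alpha\neq0$.
\item[(C2)] Every induced subgraph of $G$ with at most four vertices is eliminable.
\item[(C3)] $G$ contains no ring.
\end{description}
\end{thm}

The conditions are necessary.
For (C1), each vertex of an induced cycle of $G_\alpha$ of length at least four is an apex over its two neighbors on the cycle.
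Condition (C2) is clear, and (C3) follows from Lemma \ref{lem:ring}.

For the converse we use the following relation, which records precedences that every elimination ordering must respect.

\begin{defn}
Let $\to$ be the smallest relation on $V$ obeying these rules:
\begin{description}
\item[(F1)] if $\{p,q,t\}$ is scalene with top $t$, then $p\to t$ and $q\to t$;
\item[(F2)] if $p\to q$ and $q$ is an apex over $\{p,t\}$, then $p\to t$ and $q\to t$.
\end{description}
In either case we call $\{p,q\}$ a {\em base} of $t$.
We call $p\to t$ an {\em arc}, and an {\em edge arc} if $pt$ is an edge.
The transitive closure of $\to$ is denoted by $\prec$.
\end{defn}

Thus $p\to t$ if and only if $p$ belongs to a base of $t$.
If $\{p,q\}$ is a base of $t$, $t'\notin\{p,q\}$, and neither $p$ nor $q$ distinguishes $t$ and $t'$, then $\{p,q\}$ is also a base of $t'$.

We show in Section \ref{subsec:some} that (C1)--(C3) make $\to$ acyclic.
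Theorem \ref{thm:main} then follows from the next proposition, which is proved in Sections \ref{subsec:first}--\ref{subsec:final}.

\begin{prop}
\label{prop:acyclic}
If $G$ satisfies (C1) and (C2) and $\to$ is acyclic, then $G$ is eliminable.
\end{prop}

\subsection{Some Lemmas}
\label{subsec:some}

In this subsection we assume (C1) and (C2).
By (C2), every scalene triple has a top.

\begin{lem}
\label{lem:arcs}
\begin{enumerate}
\item If $G$ satisfies (C3), then $\to$ is acyclic.
\item If $G$ is edge-colored, then every edge arc is the last step of a ramp of type (R1), whether or not (C3) holds.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\ll$ be the transitive closure of the relation ``$u$ is a foot of a ramp with summit $v$''.
Under (C3) this is a strict partial order.
To prove (1), we show by induction on the derivation of an arc $u\to v$ that $u\ll v$, and that $(u,v)$ is the last step of a ramp if $uv$ is an edge.

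In (F1), at least one of $pt$ and $qt$ is an edge.
If $qt$ is an edge, then $(p;q,t)$ is a ramp, and symmetrically for $pt$.
This proves the claim for both arcs.

In (F2), put $\alpha=\om(pq)=\om(qt)$ and $\beta=\om(pt)\neq\alpha$.
By induction there is a ramp $(x;v_1,\dots,v_k)$ with last step $(p,q)$.
By Lemma \ref{lem:walk}, $(x;v_1,\dots,v_k,t)$ is a ramp of the same type.
So $p\ll t$, $q\ll t$, and $(q,t)$ is a last step.
It remains to find a ramp with last step $(p,t)$ when $\beta\neq0$.

Suppose first that $k=2$.
Then $\{x,p,q\}$ is scalene with top $q$, so by (C2) the vertex $t$ is simplicial in $\{x,p,q,t\}$.
Put $\gamma=\om(xp)$, $\delta=\om(xq)$ and $\varepsilon=\om(xt)$.
We have $\gamma\neq\delta$ and
\[
\gamma\in[\alpha,\delta],\qquad \delta\in[\alpha,\varepsilon],\qquad \gamma\in[\beta,\varepsilon].
\]
The first two relations and (B1) give $\varepsilon\neq\gamma$, and then the third gives $\varepsilon\neq\beta$.
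If $\gamma\neq\beta$, then $(x;p,t)$ is a ramp of type (R1).
If $\gamma=\beta$, then $xpt$ is a $\beta$-path and $(q;x,p,t)$ is a ramp of type (R2).

Suppose next that $k\geq3$, and put $o=v_{k-2}$.
Then $opqt$ is an $\alpha$-path and $o\ll t$.
By (C2), $o$ or $t$ is simplicial in $\{o,p,q,t\}$.
If $o$ is, then Lemma \ref{lem:triple}(3) shows that $o$ is the top of a scalene triple, namely of $\{o,q,t\}$ if $\om(ot)\neq0$ and of $\{o,p,t\}$ if $\om(ot)=0$.
This gives $t\ll o$, contradicting (C3).
So $t$ is simplicial.
Then $\{o,p,t\}$ is scalene with top $t$ by Lemma \ref{lem:triple}(3), and $(o;p,t)$ is a ramp.
This proves (1).

For (2) we use the same induction together with Remark \ref{rem:colortop}.
When $\beta\neq0$ and $k=2$ we have $\gamma=0\neq\beta$, so type (R2) does not arise.
The case $\beta\neq0$ and $k\geq3$ does not occur, since each of its alternatives gave a scalene triple whose top is opposite to an edge.
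Condition (C3) was used only in that case.
\end{proof}

\begin{lem}
\label{lem:neighbor}
Suppose that $\to$ is acyclic.
Let $st$ be an edge, and let $r$ be a vertex with $r\to t$ that distinguishes $s$ and $t$.
Then $t\to s$, or $s\to t$, or $s$ is an apex over $\{r,t\}$.
\end{lem}
\begin{proof}
Apply Lemma \ref{lem:triple}(4).
If $\{r,s,t\}$ is scalene, then its top is $s$ or $t$, because $t\nto r$.
If $t$ is an apex over $\{r,s\}$, then $t\to s$ by (F2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:acyclic}, First Step}
\label{subsec:first}

The hypotheses pass to induced subgraphs, so we may assume for a contradiction that $G$ is an obstruction.
By (C2) it has at least five vertices, and by Lemma \ref{lem:prime} it has no nontrivial module.

In this step we show that $G$ has a scalene triple.
Assume that it has none, and apply Theorem \ref{thm:classical}(2) to the coloring $\om$, counting $0$ as a color.
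The parts are modules, hence singletons, so $\om$ takes at most two values.
If at most one of them is nonzero, then (C1) and Theorem \ref{thm:classical}(1) give a simplicial vertex of $G$, which is impossible.

So $\om$ takes two nonzero values $\alpha$ and $\beta$, and $G_\beta$ is the complement of $G_\alpha$.
The components of these two graphs are modules of $G$, so both graphs are connected.
By Theorem \ref{thm:classical}(3) there is an $\alpha$-path with four vertices.
Within this set of four vertices, the inner vertices of the path are apexes of weight $\alpha$ and its ends are apexes of weight $\beta$.
This contradicts (C2).

\subsection{Proof of Proposition \ref{prop:acyclic}, Second Step}
\label{subsec:second}

By the first step, $G$ has an arc.
Choose a vertex $t_0$ with $|\{u\mid u\prec t_0\}|$ as large as possible and, subject to this, with
\[
U=\{u\mid u\to t_0\}
\]
as large as possible.
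Then $U\neq\emptyset$.
Write $h(p)=\om(pt_0)$ for $p\in U$, and put
\[
X=\{t\in V\setminus U\mid \om(pt)=h(p)\mbox{ for all }p\in U\},\qquad Y=V\setminus(U\cup X).
\]
We have $t_0\in X$, and every base of $t_0$ is a base of every $t\in X$.
The choice of $t_0$ and acyclicity therefore give
\begin{equation}
\label{eq:sink}
\mbox{for $t\in X$, no arc leaves $t$, and $u\to t$ if and only if $u\in U$.}
\end{equation}
By (F1), it follows that
\begin{equation}
\label{eq:scalene}
\mbox{a scalene triple containing $t\in X$ has top $t$, and its other vertices lie in $U$.}
\end{equation}

For $a\in Y$, we call $p\in U$ a {\em witness} of $a$ if $\om(pa)\neq h(p)$.
Every $a\in Y$ has a witness.

\begin{lem}
\label{lem:witness}
Let $a\in Y$ be adjacent to $t\in X$, and let $p$ be a witness of $a$.
Then $a$ is an apex over $\{p,t\}$, and $p\nto a$.
In particular, all edges from $a$ to $X$ have the same weight.
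\end{lem}
\begin{proof}
By (\ref{eq:sink}) we have $p\to t$, $t\nto a$ and $a\nto t$.
So $a$ is an apex over $\{p,t\}$ by Lemma \ref{lem:neighbor}.
If $p\to a$, then (F2) would give $a\to t$.
Finally, $\om(at)=\om(ap)$ does not depend on $t$.
\end{proof}

\begin{lem}
\label{lem:onecolor}
In each connected component of $G|_X$, all edges have the same weight.
\end{lem}
\begin{proof}
Otherwise some $t\in X$ is incident in $G|_X$ with edges of two weights $\alpha\neq\beta$.
Let $A$ and $B$ be the vertex sets of the components of $G_\alpha|_X$ and $G_\beta|_X$ containing $t$.
By (\ref{eq:scalene}), a vertex that distinguishes the ends of an edge inside $X$ is joined to one of them with the weight of that edge.
Hence no vertex of $X\setminus B$ distinguishes two vertices of $B$.
If $A\not\subset B$, then some vertex of $A\setminus B$ is joined with weight $\alpha$ to a vertex of $B$, and so to all of $B$; thus $B\subset A$.
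By symmetry we may assume that $B\subset A$.

Since $2\leq|B|<|V|$, the set $B$ is not a module.
So some $a\notin B$ distinguishes the ends of an edge of weight $\beta$ in $B$.
This vertex is in neither $X$ nor $U$, so $a\in Y$.
It has an edge of weight $\beta$ to $X$, and hence by Lemma \ref{lem:witness} no edge of weight $\alpha$ to $X$.
Therefore $a$ does not distinguish the ends of any edge of $G_\alpha|_A$, and it has the same weight to all vertices of $A$.
This is impossible because $B\subset A$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:acyclic}, Final Step}
\label{subsec:final}

The following lemma is the main point of the proof.

\begin{lem}
\label{lem:key}
For no $\alpha\neq0$ is there an $\alpha$-path $at_1\cdots t_ja'$ with $j\geq1$, $a,a'\in Y$ and $t_1,\dots,t_j\in X$.
\end{lem}
\begin{proof}
Suppose that there is one.
Choose witnesses $p$ of $a$ and $p'$ of $a'$, in each case with a nonzero value of $h$ if this is possible.
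By Lemmas \ref{lem:witness} and \ref{lem:walk},
\[
P=p\,a\,t_1\cdots t_j\,a'\,p'
\]
is an $\alpha$-path, and $p\nto a$ and $p'\nto a'$.
We show that $p\prec p'$.
By symmetry we then also have $p'\prec p$, contradicting acyclicity.

The triple $\{p,t_j,a'\}$ is not scalene by (\ref{eq:scalene}), and only its pair $t_ja'$ has weight $\alpha$.
Hence
\begin{equation}
\label{eq:pa}
\om(pa')=h(p)\neq\alpha .
\end{equation}

\medskip\noindent
{\em Case 1: $h(p)\neq0$.}
If $j\geq2$, then $\om(at_2)=0$ by Lemma \ref{lem:witness}, so $\{p,a,t_2\}$ is scalene, contradicting (\ref{eq:scalene}).
Thus $j=1$.
By (\ref{eq:pa}), $p$ is an apex over $\{t_1,a'\}$.
The vertices $a$ and $t_1$ are also apexes within $\{p,a,t_1,a'\}$, so $a'$ is simplicial in this set by (C2).
By Lemma \ref{lem:triple}(3), $\{p,a,a'\}$ is scalene with top $a'$, so $\{p,a\}$ is a base of $a'$.

If neither $p$ nor $a$ distinguishes $a'$ and $p'$, then $\{p,a\}$ is a base of $p'$, and $p\to p'$.
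Otherwise apply Lemma \ref{lem:neighbor} to the edge $p'a'$ and a vertex $r\in\{p,a\}$ distinguishing its ends.
As $p'\nto a'$ and $\om(p'r)\neq\alpha$, we obtain $a'\to p'$.
Hence $p\to a'\to p'$.

\medskip\noindent
{\em Case 2: $h(p)=0$.}
Assume that $p\not\prec p'$.
Take a base $\{p,q\}$ of $t_1$, and put $\pi=\om(pq)$ and $\zeta=h(q)$.
Since $\om(pt_1)=0$, the rules (F1) and (F2) show that $\pi$ and $\zeta$ are nonzero, that
\begin{equation}
\label{eq:pi}
\pi\in[0,\zeta],
\end{equation}
and that $p\to q$ if $\pi=\zeta$.
By the choice of $p$, the vertex $q$ is not a witness of $a$, so $\om(qa)=\zeta$.

We claim that $\zeta\neq\alpha$, and that there is a vertex $w\in\{a',p'\}$ such that
\begin{equation}
\label{eq:w}
\om(pw)=0,\qquad q\nto w,\qquad \mbox{$w$ is an apex of weight $\alpha$ over $\{q,w^-\}$,}
\end{equation}
where $w^-$ is the predecessor of $w$ on $P$.
If $q$ is a witness of $a'$, then this holds for $w=a'$ by (\ref{eq:pa}) and Lemma \ref{lem:witness}.
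Otherwise $\om(qa')=\zeta$, and $\{p,q\}$ is a base of $a'$ by (\ref{eq:pa}).
In particular $q\neq p'$.
Since $p\not\prec p'$, we have $a'\nto p'$, and at least one of $p,q$ distinguishes $a'$ and $p'$.
By Lemma \ref{lem:neighbor}, if $r\in\{p,q\}$ distinguishes them, then $p'$ is an apex of weight $\alpha$ over $\{r,a'\}$.
This cannot happen for $r=p$, as $\om(pp')\neq\alpha$.
So $\om(pp')=\om(pa')=0$, and $p'$ is an apex over $\{q,a'\}$, which gives $\zeta\neq\alpha$.
Finally, $q\to p'$ would give $p'\to a'$ by (F2).
This proves the claim with $w=p'$.

By (\ref{eq:w}) and Lemma \ref{lem:walk}, the part of $P$ from $p$ to $w$, followed by $q$, is an $\alpha$-path.
Hence $\pi\neq\alpha$.
Also $\pi\neq\zeta$, since otherwise $p\to q$ and $q$ is an apex over $\{p,a\}$, which gives $p\to a$.
So the triple $\{p,q,a\}$, with weights $\pi,\alpha,\zeta$, and the triple $\{p,q,w\}$, with weights $\pi,0,\alpha$, are both scalene.
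Their tops lie in $\{p,q\}$ because $p\nto a$ and $q\nto w$, and the two tops coincide by acyclicity.

If the common top is $p$, then $\zeta\in[\alpha,\pi]$ and $\alpha\in[0,\pi]$.
The latter, (\ref{eq:pi}) and (B2) give $\pi\in[\alpha,\zeta]$, so $\pi=\zeta$ by (B1).
If the common top is $q$, then $0\in[\alpha,\pi]$ and $\alpha\in[\zeta,\pi]$.
The latter, (\ref{eq:pi}) and (B2) give $\pi\in[\alpha,0]$, so $\pi=0$ by (B1).
Both conclusions are false, and so $p\prec p'$.
\end{proof}

We can now find a simplicial vertex of $G$.
Let $C$ be the vertex set of a component of $G|_X$.
Let $\alpha$ be the common weight of its edges (Lemma \ref{lem:onecolor}), or any nonzero weight if $|C|=1$.
Let $K$ be the set of vertices of $Y$ joined to $C$ by an edge of weight $\alpha$.
Then $K$ is a clique of $G_\alpha$, since otherwise a shortest path of $G_\alpha$ through $C$ between two vertices of $K$ not adjacent in $G_\alpha$ contradicts Lemma \ref{lem:key}.
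By Theorem \ref{thm:classical}(1), there is a vertex $t\in C$ whose neighborhood in $G_\alpha|_{C\cup K}$ is a clique of $G_\alpha$.

Suppose that $t$ is blocked by $\{u,v\}$.
By (\ref{eq:scalene}) and Lemma \ref{lem:triple}(2), $t$ is an apex over $\{u,v\}$, say of weight $\beta$.
If $u\in U$, then (F2) gives $t\to v$, contradicting (\ref{eq:sink}).
The same applies to $v$, so $u,v\in C\cup Y$.
If $\beta=\alpha$, then $u,v\in C\cup K$, against the choice of $t$.
If $\beta\neq\alpha$, then $u,v\in Y$, and the $\beta$-path $utv$ contradicts Lemma \ref{lem:key}.
Hence $t$ is simplicial, although $G$ is an obstruction.
This completes the proofs of Proposition \ref{prop:acyclic} and Theorem \ref{thm:main}.

\section{Special Cases}
\label{sec:special}

\subsection{Edge-Colored Graphs}

In this subsection $G$ is an edge-colored graph, as in Example \ref{exmp:spaces}(2), with any number of colors.

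\begin{defn}
In the following graphs, $v_1\cdots v_n$ is a path of color $\alpha$, the colors $\tau$ and $\tau'$ differ from $\alpha$, and all pairs not mentioned are non-edges.
\begin{enumerate}
\item A {\em hole} has $n\geq5$ and one more edge $v_nv_1$ of color $\alpha$.
\item A {\em mountain} has $n\geq4$ and one more vertex $x$, joined to $v_2,\dots,v_{n-1}$ in color $\tau$.
\item A {\em hill} has $n\geq3$ and two more vertices $x$ and $y$.
The vertex $x$ is joined to $v_2,\dots,v_n$ in color $\tau$, the vertex $y$ is joined to $v_1,\dots,v_{n-1}$ in color $\tau'$, and $\om(xy)\in[\tau,\tau']$.
\end{enumerate}
\end{defn}

With two colors we must have $\tau=\tau'=\om(xy)$, and we get the mountains and hills of \cite[Definition 4.4]{Nui} that have at least five vertices.

\begin{thm}
\label{thm:colors}
The edge-colored obstructions with at least five vertices are exactly the holes, the mountains and the hills.
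Thus an edge-colored graph is eliminable if and only if it satisfies (C2) and contains none of these as an induced subgraph.
\end{thm}

Condition (C2) has two immediate consequences here.
First, no triangle has three colors.
Second,
\begin{equation}
\label{eq:twotops}
\mbox{two vertices cannot each be the top of a scalene triple containing both,}
\end{equation}
since the union of two such triples has no simplicial vertex.

\begin{lem}
\label{lem:induced}
If $G$ satisfies (C2), then every $\alpha$-path with at least four vertices is an induced path of $G$.
\end{lem}
\begin{proof}
Consider first an $\alpha$-path $opqt$.
By (C2) and symmetry, we may assume that $t$ is simplicial in $\{o,p,q,t\}$.
A color belongs to an interval only as one of its ends, so $\om(op)=\alpha\notin[\om(to),\om(tp)]$.
Hence $\om(to)=\om(tp)=0$.
Then $\om(oq)\in[0,\alpha]$, so $\om(oq)=0$.

Now suppose that a longer $\alpha$-path has a chord $v_iv_j$ in $G$, with $j-i\geq2$ minimal.
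Then $j-i\geq4$.
By Remark \ref{rem:colortop}, $v_i$ is the top of the scalene triple $\{v_i,v_j,v_{i+1}\}$ and $v_j$ is the top of the scalene triple $\{v_i,v_j,v_{j-1}\}$.
This contradicts (\ref{eq:twotops}).
\end{proof}

\begin{lem}
\label{lem:asym}
Suppose that $G$ satisfies (C1) and (C2), and that $u\to v$ and $v\to u$ for some edge $uv$.
Then $G$ has an induced mountain or hill.
\end{lem}
\begin{proof}
By Lemma \ref{lem:arcs}(2), both $(u,v)$ and $(v,u)$ are last steps of ramps of type (R1).
Joining their paths along $uv$ and using Lemma \ref{lem:walk}, we obtain an $\alpha$-path $v_1\cdots v_n$ and vertices $x,y$ with
\[
\om(xv_1)=\om(yv_n)=0,\qquad \om(xv_2)=\tau,\qquad \om(yv_{n-1})=\tau',\qquad \tau,\tau'\notin\{0,\alpha\}.
\]
Choose such a configuration with $n$ minimal.
By (\ref{eq:twotops}) we have $n\geq3$.

Suppose that $x$ is joined to $v_2,\dots,v_i$ in color $\tau$, where $2\leq i<n$.
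Then $x\neq v_{i+1}$ and $\om(xv_{i+1})\in\{0,\alpha,\tau\}$.
If this weight is $\alpha$, then $v_{i-1}v_iv_{i+1}x$ is an $\alpha$-path with the chord $v_ix$, contradicting Lemma \ref{lem:induced}.
If it is $0$, then $v_1\cdots v_{i+1}$ is a configuration as above with $y=x$, so $i+1=n$.
In this case $n\geq4$ by (C2), and by Lemma \ref{lem:induced} the path and $x$ induce a mountain.

We may therefore assume that $x$ is joined to $v_2,\dots,v_n$ in color $\tau$, and likewise that $y$ is joined to $v_1,\dots,v_{n-1}$ in color $\tau'$.
In $\{x,y,v_1,v_2\}$ only $v_2$ can be simplicial, so $\om(xy)\in[\tau,\tau']$.
If $n\geq4$, we have an induced hill by Lemma \ref{lem:induced}.
If $n=3$, we have one unless $\rho=\om(v_1v_3)\neq0$.
In that case $\rho\neq\tau$, because $v_3$ must be simplicial in $\{x,v_1,v_2,v_3\}$, and likewise $\rho\neq\tau'$.
Then the triples $\{x,v_1,v_3\}$ and $\{y,v_1,v_3\}$ contradict (\ref{eq:twotops}).
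\end{proof}

\begin{lem}
\label{lem:nocycle}
Suppose that $G$ satisfies (C1) and (C2), and that no edge carries arcs in both directions.
Then $\to$ is acyclic.
\end{lem}
\begin{proof}
We first prove the following claim.
\begin{quote}
$(*)$ Let $w\to w'$ be an edge arc of color $\kappa$.
If $\om(zw)=\rho\notin\{0,\kappa\}$ and $w\nto z$, then $\om(zw')=\rho$ and $w'\nto z$.
\end{quote}
Indeed, $\om(zw')\in\{0,\kappa,\rho\}$.
The value $0$ gives $w'\to w$ by (F1), and the value $\kappa$ gives $w\to z$ by (F2).
So $z$ is an apex of weight $\rho$ over $\{w,w'\}$, and then $w'\to z$ would give $w'\to w$ by (F2).
This proves $(*)$.

By Remark \ref{rem:colortop}, an arc $p\to t$ on a non-edge arises only from (F2), so it can be replaced by two edge arcs $p\to q\to t$.
Thus if $\to$ has a cycle, it has a cycle of edge arcs.
Take a shortest such cycle; its length is at least three.

Suppose first that the cycle has consecutive arcs $z\to z_1\to z_2$ of different colors, and put $\rho=\om(zz_1)$.
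Call a vertex $w\neq z$ {\em marked} if there is an edge $aw$ such that $w\nto a$ and $z$ is an apex of weight $\rho$ over $\{a,w\}$.
In this case $w\nto z$, by (F2).
By $(*)$, the vertex $z_2$ is marked, with $a=z_1$.
We show that if $w$ is marked and $w\to w'$ is an edge arc, say of color $\kappa$, then $w'$ is marked.
Following the cycle, we then find that $z$ is marked, which is absurd.

If $\kappa\neq\rho$, then $(*)$ shows that $w'$ is marked by means of the edge $ww'$.
Let $\kappa=\rho$, and put $\alpha=\om(aw)$.
Applying $(*)$ to $a$ in place of $z$ gives $\om(aw')=\alpha$ and $w'\nto a$.
We have $w'\neq z$ since $w\nto z$, and $\om(zw')\in\{0,\alpha,\rho\}$.
The value $0$ gives $w'\to a$ by (F1).
For the value $\alpha$, each of $z,a,w,w'$ is an apex over two of the others, contradicting (C2).
So $\om(zw')=\rho$, and $w'$ is marked by means of the edge $aw'$.

Hence all arcs of the cycle have one color $\alpha$.
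By Lemma \ref{lem:walk}, there are consecutive arcs $u\to v\to w$ on it with $\om(uw)=\alpha$.
By Lemma \ref{lem:arcs}(2), there is a ramp $(x;v_1,\dots,v_k)$ of type (R1) with last step $(u,v)$.
We have $x\to v_2$ and $v_1\to v_2\to\cdots\to v_k\to w$, and $w$ is none of the $v_i$.
Since $v_2\nto x$, repeated use of $(*)$ gives $\om(xw)=\om(xv_2)$.
Let $i\leq k-1$ be the least index with $\om(v_iw)=\alpha$.
Then $v_i\to w$: this follows from (F1) for $\{x,v_1,w\}$ if $i=1$, and from (F2) if $i>1$.
If $i\leq k-2$, then $w$ is an apex over $\{v_i,v\}$, and (F2) gives $w\to v$, contrary to the hypothesis.
So $i=k-1$ and $u\to w$.
This yields a shorter cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
Suppose that $G$ satisfies (C2) and has no induced hole, mountain or hill.
By (C2), $G_\alpha$ has no induced cycle of length four.
A longer induced cycle of $G_\alpha$ would be an induced hole of $G$, as we see by deleting each of its vertices in turn and applying Lemma \ref{lem:induced}.
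So (C1) holds.
By Lemmas \ref{lem:asym} and \ref{lem:nocycle} and Proposition \ref{prop:acyclic}, $G$ is eliminable.

It remains to check that the listed graphs are obstructions.
This is clear for holes.
Mountains and hills are not eliminable, by Lemma \ref{lem:ring}.
Let $W$ be a nonempty set of vertices of a mountain or a hill that induces a subgraph with no simplicial vertex; we show that $W$ contains all vertices.
An inner vertex $v_i$ of the path is blocked only by $\{v_{i-1},v_{i+1}\}$.
So if $W$ contains an inner vertex, it contains the whole path.
It then contains all vertices, since every pair blocking $v_1$ contains $x$, and in a hill every pair blocking $v_n$ contains $y$.

On the other hand, deleting all inner vertices leaves an eliminable graph.
For a mountain this graph has no edges, and for a hill with $\tau=\tau'$ it is a path of one color.
For a hill with $\tau\neq\tau'$ we may assume by symmetry that $\om(xy)\in\{0,\tau\}$, and then $v_1,x,y,v_n$ is an elimination ordering.
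So $W$ does contain an inner vertex.
\end{proof}

\subsection{Real Weights}

For a fixed finite set of colors, Theorem \ref{thm:colors} shows that the number of obstructions with $n$ vertices is bounded independently of $n$, and that in (C3) it is enough to exclude rings of two ramps.
Both statements fail for real weights.

\begin{prop}
\label{prop:real}
Let $\Omega=\{0,\pm1,\pm2\}\subset\mathbb{R}$.
The number of non-isomorphic obstructions with $n$ vertices is at least exponential in $n$.
Moreover, for every $m\geq2$ there is an obstruction that satisfies (C1) and (C2) and in which every ring has at least $2m$ ramps.
\end{prop}
\begin{proof}
Take a cycle of length $n\geq5$, and divide it at vertices $z_j$, $j\in\mathbb{Z}/2m\mathbb{Z}$, into $2m$ paths of length at least two.
On the path from $z_j$ to $z_{j+1}$, give the first edge $z_ja_j$ the weight $(-1)^j$ and the other edges the weight $2(-1)^j$.
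All remaining pairs have weight $0$.

Each vertex other than the $z_j$ is blocked by its two neighbors.
The vertex $z_j$ is blocked by the pair consisting of the next two vertices, and by no other pair.
If $v$ is none of the $a_j$, then every pair blocking $v$ contains the successor of $v$.
Indeed, if $u$ is the predecessor of $v$, then all weights at $u$ lie in $[0,\om(uv)]$.
Now let $W\neq\emptyset$ induce a subgraph with no simplicial vertex.
The $a_j$ are pairwise non-adjacent, so $W$ contains some other vertex.
Following the cycle from that vertex, we see that $W$ contains all vertices.
Hence the graph is an obstruction.

The number of ways to write $n$ as an ordered sum of an even number of integers, each at least two, is exponential in $n$.
At most $2n$ of these sums give any one isomorphism class.
This proves the first claim.

For the second, let all $2m$ paths have length two.
Then (C2) holds since the graph is an obstruction with more than four vertices.
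Each $G_\alpha$ is a matching, so (C1) holds and each ramp has exactly two feet.
By Lemma \ref{lem:ring}, a ring must contain all $4m$ vertices, and each of them is a foot of one of its ramps.
So it has at least $2m$ ramps.
\end{proof}

\begin{rem}
Thus Theorem \ref{thm:main} becomes false if the number of ramps in (C3) is bounded.
The construction uses two positive and two negative weights.
We do not know whether a bounded number of ramps suffices when all weights are nonnegative.
\end{rem}

\end{document}
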